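# Kolmogorov's uniform limit theorems in free probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the free analogue of Kolmogorov's problem on approximating sums by infinitely divisible laws. For every probability measure $\mu$ on $\mathbb R$ and every $n\ge3$, there is a freely infinitely divisible law $\rho$ with $\mu^{\boxplus n}\ge(1-1/n)\rho$, and the constant $1-1/n$ is best possible. The worst-case error has exact order $1/n$, both in total variation and in Kolmogorov distance. For non-identically distributed summands we prove the free analogue of Kolmogorov's second uniform theorem with the optimal rate. No moment assumptions are made.

## 1. Introduction

Write $N_\mu(x)=\mu((-\infty,x])$. Let $\Delta(\mu,\nu)=\sup_x|N_\mu(x)-N_\nu(x)|$ and $d_{TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$, and let $d_L$ be the Lévy metric. Denote by $\mathcal I$ the class of laws that are infinitely divisible for free additive convolution $\boxplus$.

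### Previous results

Kolmogorov [K] proved two uniform limit theorems for independent summands.

The first says that the Kolmogorov distance from $\mu^{*n}$ to the infinitely divisible laws tends to zero uniformly in $\mu$. Arak found the exact order, $n^{-2/3}$ (see [AZ]). In total variation the statement fails, even for a fixed $\mu$ [Z2].

The second concerns summands that are each within Lévy distance $\varepsilon$ of a constant. Their sum is close in $d_L$ to an infinitely divisible law, however many summands there are. Zaitsev and Arak [ZA] found the exact order, $\varepsilon(1+|\log\varepsilon|)$.

Chistyakov and Götze [CG1, CG3] raised the question of the behaviour of $\Delta(\mu^{\boxplus n},\mathcal I)$. The best results known to me are theirs.

* For nondegenerate $\mu$, and $T_n$ a $\mu$-dependent multiple of $\sqrt{n-1}$, they proved in [CG1] that
$$\Delta(\mu^{\boxplus n},\mathcal I)\le c(\mu)\Big(n^{-1/2}\int_{|t|\le T_n}|t|\,d\mu+\mu\{|t|>T_n/8\}\Big).$$
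This bound is not uniform in $\mu$, and it can tend to zero arbitrarily slowly.
* For $\mu$ of mean zero and variance one, and $3\le d\le4$, they proved the bound $Cn^{-(d-2)/2}\int|t|^d\,d\mu$ in [CG2].
* In [CG3] they proved lower bounds for fixed measures, such as $e^{-c(\mu)\sqrt n}$ when $\mu\notin\mathcal I$ has a finite third moment.

For non-identical summands with moments of order $2+\delta$, Maejima and Sakuma [MS] recently bounded the distance to the semicircle law by a constant times the Lyapunov fraction. To my knowledge, neither of Kolmogorov's uniform theorems was known in the free setting.

### New results

**Theorem 1.** For every probability measure $\mu$ and every $n\ge3$ there is $\rho\in\mathcal I$ such that, as measures,
$$\frac{n-1}{n}\,\rho\ \le\ \mu^{\boxplus n}\ \le\ \frac{n(n-1)}{(n-2)^2}\,\rho .$$
The left constant is optimal for every $n\ge3$: if $\mu=\frac12(\delta_{-1}+\delta_1)$, $\rho\in\mathcal I$ and $\theta\rho\le\mu^{\boxplus n}$, then $\theta\le(n-1)/n$.

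**Theorem 2 (first uniform theorem).** There is an absolute constant $c_0>0$ such that, for all $n\ge3$,
$$\frac{c_0}{n}\le\sup_\mu\Delta(\mu^{\boxplus n},\mathcal I)\le\sup_\mu d_{TV}(\mu^{\boxplus n},\mathcal I)\le\frac1n .$$

Let $e(\mu)\in\mathcal I$ be the compound free Poisson law with rate one and jump distribution $\mu$. An *accompanying law* of $\mu_1,\dots,\mu_n$ is a law of the form
$$\mathop{\boxplus}_{j=1}^n\big(\delta_{a_j}\boxplus e(\mu_j\boxplus\delta_{-a_j})\big),\qquad a_j\in\mathbb R.$$
It belongs to $\mathcal I$. In the next two theorems, $\nu=\mu_1\boxplus\dots\boxplus\mu_n$.

**Theorem 3 (second uniform theorem).**

(a) Let $r\ge0$, and suppose that for probability measures $U_j,V_j$,
$$\mu_j=(1-p_j)U_j+p_jV_j,\qquad 0\le p_j\le p,\qquad U_j([-r,r])=1,\qquad\int t\,dU_j=0. \tag{1}$$
Then $\rho=e(\mu_1)\boxplus\dots\boxplus e(\mu_n)$ satisfies, for all $x$,
$$N_\rho(x-360r)-100p\le N_\nu(x)\le N_\rho(x+360r)+100p .$$

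(b) Let $0<\varepsilon<1/2$ and $n\ge1$. The supremum of $d_L(\nu,\mathcal I)$, over all $\mu_1,\dots,\mu_n$ that are each within Lévy distance $\varepsilon$ of a point mass, lies between $\varepsilon/16$ and $720\varepsilon$.

Thus the classical logarithm disappears. The case $r=0$ of (a) is the free analogue of Zaitsev's inequality [Z1].

The last theorem bounds the Kolmogorov distance by the largest contribution of a single summand. For $R>0$ put
$$D_j(R)=\min_{a\in\mathbb R}\int\min\Big\{1,\frac{(t-a)^2}{R^2}\Big\}\,d\mu_j(t).$$

**Theorem 4.** There is an absolute constant $C$ such that, whenever $\sum_jD_j(R)\ge10$, some accompanying law $\rho$ satisfies
$$\Delta(\nu,\rho)\le C\max_jD_j(R).$$
Moreover, for every $\mu$ and $n$, some accompanying law is within Kolmogorov distance $10C/n$ of $\mu^{\boxplus n}$.

### Method

The starting point is a step in the monotone Berry–Esseen theorem of Arizmendi, Salazar and Wang [ASW, proof of Theorem 3.1(2)]. They write an iterated $F$-transform as a sum of increments and take imaginary parts. All the terms then have one sign, so a single quantity controls the whole sum of $n$ quadratic errors.

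We apply this idea to the subordination equations of free convolution, in (3) and (8) below. Identities like (3) are familiar from the regularity theory of Biane [B1] and Belinschi–Bercovici [BB2]. For identical summands we combine the idea with a canonical choice of centre. For general summands we deform all of them at once into compound Poisson laws, pausing any summand that carries too much of the imaginary part.

## 2. Standard facts

On the upper half-plane $\mathbb C^+$ let $G_\mu(z)=\int(z-t)^{-1}d\mu(t)$ and $F_\mu=1/G_\mu$. The $F$-transforms are exactly the holomorphic self-maps of $\mathbb C^+$ with $F(z)/z\to1$ as $z\to\infty$ nontangentially. The Voiculescu transform $\varphi_\mu(\xi)=F_\mu^{-1}(\xi)-\xi$ is defined on truncated cones at infinity and is additive under $\boxplus$ [BV].

**(F1)** [BV] The transforms $\varphi_\rho$, $\rho\in\mathcal I$, are exactly the holomorphic functions on $\mathbb C^+$ with $\operatorname{Im}\varphi\le0$ and $\varphi(iy)=o(y)$. Equivalently,
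$$\varphi_\rho(\xi)=\gamma+\int\frac{1+t\xi}{\xi-t}\,d\Sigma(t)$$
with $\gamma\in\mathbb R$ and $\Sigma$ a finite positive measure. On all of $\mathbb C^+$,
$$z=F_\rho(z)+\varphi_\rho(F_\rho(z)). \tag{2}$$
In particular, $\varphi_{e(\mu)}(\xi)=\int\frac{\xi t}{\xi-t}\,d\mu(t)$. The centred semicircle law $S_v$ of variance $v$ has $\varphi(\xi)=v/\xi$ and support $[-2\sqrt v,2\sqrt v]$.

**(F2)** [BB2] For $\rho\in\mathcal I$, the function $F_\rho$ extends continuously, with finite values, to $\mathbb C^+\cup\mathbb R$.

**(F3)** [B2, BB1] For every law $\lambda$ and real $t\ge1$ there is a law $\lambda^{\boxplus t}$ with Voiculescu transform $t\varphi_\lambda$. It depends weakly continuously on $\lambda$. For any law $\lambda'$, we have $F_{\lambda^{\boxplus t}\boxplus\lambda'}=F_\lambda\circ\omega$ for some $F$-transform $\omega$.

**(F4)** [BV, §4] We have $\Delta(\mu\boxplus\lambda,\mu'\boxplus\lambda)\le\Delta(\mu,\mu')$. If $\lambda$ is supported in $[-a,a]$, then $N_\mu(x-a)\le N_{\mu\boxplus\lambda}(x)\le N_\mu(x+a)$.

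**(F5)** [NS] In a tracial von Neumann algebra, let $X$ be bounded and self-adjoint with law $\lambda$, and let $P$ be a projection of trace $s>0$ free from $X$. Then $s^{-1}PXP$ has law $\lambda^{\boxplus1/s}$ for the normalized trace of the compressed algebra.

## 3. Identical summands

The first half of the following proof is the argument behind the Lipschitz estimates of [B1, BB2].

**Lemma 5.** Let $\rho\in\mathcal I$. Then $\operatorname{Re}F_\rho(x)-x/2$ is nondecreasing on $\mathbb R$. Hence there is a unique real $c$, called the *centre* of $\rho$, with $\operatorname{Re}F_\rho(c)=0$. It satisfies
$$|(z-c)G_\rho(z)-1|\le1,\qquad z\in\mathbb C^+ .$$

*Proof.* Extend $F=F_\rho$ to $\mathbb C\setminus\mathbb R$ by reflection, and put $d\Lambda=(1+t^2)\,d\Sigma$. Taking imaginary parts in (2) gives
$$\int\frac{d\Lambda(t)}{|F(z)-t|^2}=1-\frac{\operatorname{Im}z}{\operatorname{Im}F(z)}<1. \tag{3}$$
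Subtracting (2) at distinct points $z,z'\notin\mathbb R$ gives
$$\frac{z-z'}{F(z)-F(z')}=1-\int\frac{d\Lambda(t)}{(F(z)-t)(F(z')-t)}. \tag{4}$$
By (3) and Cauchy–Schwarz, the last integral has modulus less than one. For $u\ne0$, the conditions $|u-1|\le1$ and $\operatorname{Re}(1/u)\ge1/2$ are equivalent. Therefore
$$\operatorname{Re}\frac{F(z)-F(z')}{z-z'}\ge\frac12.$$
Let $z'$ tend to $x\in\mathbb R$ from above and from below, and average the two inequalities:
$$\operatorname{Re}\frac{F(z)-\operatorname{Re}F(x)}{z-x}\ge\frac12 .$$
Letting $z$ tend to another real point proves the monotonicity. Taking $x=c$ proves the last claim. ∎

### Proof of Theorem 1: the two inequalities

Put $\nu=\mu^{\boxplus n}$. By (F1), the function $(n-1)(\xi-F_\mu(\xi))$ is the Voiculescu transform of some $\rho_0\in\mathcal I$. This law is well known; see [BN, CG3].

By (2), $\omega=F_{\rho_0}(z)$ satisfies $z=n\omega-(n-1)F_\mu(\omega)$. For large $z$ in a cone, this reads $z=F_\mu(\omega)+n\varphi_\mu(F_\mu(\omega))$. By analytic continuation,
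$$F_\nu=F_\mu\circ F_{\rho_0},\qquad nF_{\rho_0}(z)=z+(n-1)F_\nu(z). \tag{5}$$

Since $1/n<1/2$, Lemma 5 and (F2) give a real $c$ with $\operatorname{Re}F_{\rho_0}(c)=c/n$. Define $\rho$ by $F_\rho=F_{\rho_0}-c/n$. Then $\varphi_\rho(\xi)=\varphi_{\rho_0}(\xi+c/n)+c/n$, so $\rho\in\mathcal I$, and its centre is $c$.

Put $u(z)=(z-c)G_\rho(z)$. Lemma 5 gives $|u-1|\le1$, and hence $n-2\le|n-u|\le n$. By (5),
$$(z-c)G_\nu(z)=\frac{(n-1)u(z)}{n-u(z)}. \tag{6}$$
Thus $G_\rho$ and $G_\nu$ are bounded outside each neighbourhood of $c$. Both measures are therefore absolutely continuous on $\mathbb R\setminus\{c\}$, with densities $-\pi^{-1}\operatorname{Im}G(x+i0)$. Taking imaginary parts of boundary values in (6), we get, almost everywhere,
$$\frac{d\nu}{dx}=\frac{n(n-1)}{|n-u(x+i0)|^2}\,\frac{d\rho}{dx}.$$
This proves both inequalities off $c$. Letting $z\to c$ vertically in (6) gives
$$\nu\{c\}=\frac{n-1}{n-\rho\{c\}}\,\rho\{c\},$$
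and this factor lies in $[(n-1)/n,1]$. ∎

### Proof of Theorem 1: optimality

For $\mu=\frac12(\delta_{-1}+\delta_1)$, the law $\nu=\mu^{\boxplus n}$ is the Kesten–McKay law. With $\ell=2\sqrt{n-1}<n$, it has the continuous density
$$k(x)=\frac{n\sqrt{(\ell^2-x^2)_+}}{2\pi(n^2-x^2)},$$
understood as zero outside $[-\ell,\ell]$. Suppose that $\theta\rho\le\nu$, where $\theta>0$ and $\rho\in\mathcal I$ has centre $c$. Then $\rho$ is atomless and supported in $[-\ell,\ell]$.

The map $\zeta=(z-\sqrt{z^2-\ell^2})/\ell$ sends $\widehat{\mathbb C}\setminus[-\ell,\ell]$ conformally onto the unit disc, with $\infty\mapsto0$. The function $f=(z-c)G_\rho(z)-1$ vanishes at infinity, and $|f|\le1$ by Lemma 5. By Schwarz's lemma, $f=\zeta g(\zeta)$, where $g$ is holomorphic, $|g|\le1$ and $g(\bar\zeta)=\overline{g(\zeta)}$.

At $z=c+iy$ we have
$$\frac{1-|\zeta|}{y}\le\frac{1-|f|}{y}\le\frac{\operatorname{Re}(1+f)}{y}=-\operatorname{Im}G_\rho(z)\le-\frac{\operatorname{Im}G_\nu(z)}{\theta}.$$
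As $y\downarrow0$, the right side tends to $\pi k(c)/\theta$. The left side tends to $(\ell^2-c^2)^{-1/2}$ if $|c|<\ell$, and to infinity otherwise. So $|c|<\ell$, and $\zeta$ tends to a nonreal point $\zeta_0$ of the unit circle.

Since $\rho\{c\}=0$, we have $f\to-1$ and $g(\zeta)\to-\bar\zeta_0$. The Schwarz–Pick inequality at the pair $\zeta,\bar\zeta$ says
$$|\operatorname{Im}g(\zeta)|\,(1-|\zeta|^2)\le|\operatorname{Im}\zeta|\,(1-|g(\zeta)|^2).$$
Hence $1-|g(\zeta)|\ge(1-o(1))(1-|\zeta|)$, and so $1-|f|\ge(2-o(1))(1-|\zeta|)$. Inserting this in the chain of inequalities above gives
$$\theta\le\frac{\pi k(c)\sqrt{\ell^2-c^2}}2=\frac{n(\ell^2-c^2)}{4(n^2-c^2)}\le\frac{\ell^2}{4n}=\frac{n-1}n.\qquad∎$$

### Proof of Theorem 2

Theorem 1 gives $\rho(B)-\mu^{\boxplus n}(B)\le1/n$ for every Borel set $B$. Applying this also to complements proves the upper bound.

For the lower bound, fix $z_0=3i/2$ and set
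$$\Theta(\lambda)=\operatorname{Re}\frac1{F_\lambda'(z_0)}+\frac{\operatorname{Im}z_0}{\operatorname{Im}F_\lambda(z_0)}.$$
Letting $z'\to z=z_0$ in (4) and using (3) shows that $\Theta(\rho)\le2$ for all $\rho\in\mathcal I$.

Take $\mu=\frac12(\delta_{-a}+\delta_a)$ with $a^2=1/(n-1)$, and put $b=a^2/4$ and $\nu=\mu^{\boxplus n}$. Here $F_\mu(\xi)=\xi-a^2/\xi$ and $\rho_0=S_1$, so $F_{\rho_0}(z_0)=2i$ and $F_{\rho_0}'(z_0)=4/5$. By (5), $F_\nu(z_0)=2i(1+b)$ and $F_\nu'(z_0)=\frac45(1-b)$. Thus
$$\Theta(\nu)=\frac5{4(1-b)}+\frac3{4(1+b)}\ge2+\frac b2=2+\frac1{8(n-1)}.$$

Now $\Theta$ is a smooth function of the pair $(G(z_0),G'(z_0))$ on the open set $\{\operatorname{Im}G<0,\ G'\ne0\}$. The pairs just computed, for $0\le b\le1/8$, form a compact subset of this set. Integration by parts gives
$$|G_\rho(z_0)-G_\nu(z_0)|\le\pi\Delta(\rho,\nu),\qquad|G_\rho'(z_0)-G_\nu'(z_0)|\le4\Delta(\rho,\nu).$$
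So there are absolute constants $\delta,L>0$ such that $\Delta(\rho,\nu)\le\delta$ implies $|\Theta(\rho)-\Theta(\nu)|\le L\Delta(\rho,\nu)$. Every $\rho\in\mathcal I$ therefore satisfies
$$\Delta(\rho,\nu)\ge\min\Big\{\delta,\frac1{8L(n-1)}\Big\}.\qquad∎$$

## 4. An interpolation

Fix arbitrary laws $\mu_1,\dots,\mu_n$ and a variance $v\ge0$. For $s\in[0,1]$ define
$$\lambda_j^s=(1-s)\delta_0+s\mu_j,\qquad\mu_j^s=(\lambda_j^s)^{\boxplus1/s}\ \ (s>0),\qquad\mu_j^0=e(\mu_j).$$
For $\mathbf s\in[0,1]^n$ put
$$M_{\mathbf s}=S_v\boxplus\mu_1^{s_1}\boxplus\dots\boxplus\mu_n^{s_n},$$
and write $F,G$ for its transforms. We want to compare $M_{\mathbf1}$ with $M_{\mathbf0}$.

Let $\psi_j(\xi)=\int\frac t{\xi-t}\,d\mu_j(t)$, so that $F_{\lambda_j^s}(\xi)=\xi/(1+s\psi_j(\xi))$. By (F3), $F=F_{\lambda_j^{s_j}}\circ\omega_j$ for an $F$-transform $\omega_j$. When $s_j=0$, take $\omega_j=F$. Put $u_j=\psi_j\circ\omega_j$. Then
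$$\omega_j=F(1+s_ju_j),\qquad z=F+\frac vF+\sum_jFu_j. \tag{7}$$
Indeed, for large $z$ in a cone we have $\varphi_{\mu_j^{s_j}}(F)=Fu_j$. For $s_j>0$ both sides equal $(\omega_j-F)/s_j$, and for $s_j=0$ this is the formula in (F1). The second identity in (7) follows by additivity and analytic continuation.

### Weights

Define
$$w_j=-\frac{\operatorname{Im}(Fu_j)}{\operatorname{Im}F},\qquad q_j=\int\Big|\frac t{\omega_j-t}\Big|^2d\mu_j(t).$$
Taking imaginary parts in (7) gives
$$\frac v{|F|^2}+\sum_jw_j=1-\frac{\operatorname{Im}z}{\operatorname{Im}F}<1,\qquad1-s_jw_j=\frac{\operatorname{Im}\omega_j}{\operatorname{Im}F}>0. \tag{8}$$
We have $\operatorname{Im}(\omega_ju_j)=-q_j\operatorname{Im}\omega_j$ and $Fu_j=(\omega_ju_j+s_j|u_j|^2\omega_j)/|1+s_ju_j|^2$. Therefore
$$w_j\,|1+s_ju_j|^2=(1-s_jw_j)(q_j-s_j|u_j|^2). \tag{9}$$
Since $|u_j|^2\le q_j$, it follows that $w_j\ge0$. Finally, the identity $G=G_{\lambda_j^{s_j}}(\omega_j)$ and its imaginary part give
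$$\int\frac F{\omega_j-t}\,d\lambda_j^{s_j}(t)=1,\qquad\int\Big|\frac F{\omega_j-t}\Big|^2d\lambda_j^{s_j}(t)=\frac1{1-s_jw_j}. \tag{10}$$

### Derivatives of the distribution function

Fix $y>0$. The Poisson smoothing of $N_{M_{\mathbf s}}$ at height $y$ is
$$N(\mathbf s,x)=1-\frac1\pi\int\arg(x+iy-t)\,dM_{\mathbf s}(t).$$
Also define
$$A(s,u)=\int_0^u\frac{\xi\,d\xi}{1+s\xi},\qquad A_j=A(s_j,u_j),$$
where the integral is along the line segment. Since $1+s_ju_j=\omega_j/F\notin(-\infty,0]$, the function $A_j$ is well defined and holomorphic on $\mathbb C^+$.

**Lemma 6.** The functions $F,\omega_j,w_j,A_j$ are continuous on $[0,1]^n\times\mathbb C^+$. The function $N$ is $C^1$, and at $z=x+iy$,
$$\partial_xN=-\frac1\pi\operatorname{Im}G>0,\qquad\partial_{s_j}N=-\frac1\pi\operatorname{Im}A_j .$$

*Proof.* As $\xi\to\infty$ nontangentially, $\psi_j(\xi)\to0$ and $\xi\psi_j'(\xi)\to0$. So $F_{\lambda_j^s}(\xi)=\xi(1+o(1))$, with derivative $1+o(1)$, uniformly in $s$. By Rouché's theorem, these maps have inverses on truncated cones independent of $s$. The same then holds for
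$$\xi\mapsto\xi+\frac v\xi+\xi\sum_j\psi_j\big(F_{\lambda_j^{s_j}}^{-1}(\xi)\big).$$
By (7) and the implicit function theorem, $F$ and $\omega_j$ are smooth on $[0,1]^n\times\Gamma$ for some truncated cone $\Gamma$. There they equal $z(1+o(1))$, uniformly in $\mathbf s$. They are self-maps of $\mathbb C^+$, so Vitali's theorem gives joint continuity on $[0,1]^n\times\mathbb C^+$. Continuity of $w_j$ and $A_j$ follows.

Far out in $\Gamma$, regard $u=u_j$ as a function of $s=s_j$ and $g=G$. It is determined by $u=\psi_j((1+su)/g)$. Differentiating, with $\psi_j'$ evaluated at $\omega_j$, gives
$$(g-s\psi_j')\,\partial_su=\psi_j'u,\qquad(g-s\psi_j')\,\partial_gu=-\psi_j'\,\frac{1+su}g .$$
Here $g-s\psi_j'=g(1+o(1))\ne0$. Hence
$$\partial_s\Big(\frac ug\Big)=-\frac{u\,\partial_gu}{1+su}=-\partial_g\big[A(s,u)\big].$$
Now differentiate $z=1/G+vG+\sum_iu_i/G$ in $s_j$ at fixed $z$. This yields $\partial_{s_j}G=\partial_zA_j$. So if $\mathbf s$ and $\mathbf s'$ differ only in coordinate $j$, then
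$$G_{M_{\mathbf s'}}(z)-G_{M_{\mathbf s}}(z)=\partial_z\int_{s_j}^{s_j'}A_j\,ds .$$
Both sides are holomorphic, so the identity holds on all of $\mathbb C^+$.

Integrate it from $x+iy$ to $x+iY$ and take imaginary parts. As $Y\to\infty$, we have $A_j(x+iY)\to0$ uniformly in $\mathbf s$, and $\arg(x+iY-t)\to\pi/2$ boundedly. We obtain
$$N(\mathbf s',x)-N(\mathbf s,x)=-\frac1\pi\int_{s_j}^{s_j'}\operatorname{Im}A_j\,ds.$$
The formula for $\partial_xN$ is immediate, and all the partial derivatives are continuous. ∎

In particular, $M_{\mathbf s}$ is weakly continuous in $\mathbf s$.

## 5. Comparing the endpoints

In this section assume (1), with $r>0$ and $p\le1/100$. Put
$$\sigma_j^2=(1-p_j)\int t^2\,dU_j,\qquad\eta=\max_j\Big(p_j+\frac{\sigma_j^2}{r^2}\Big).$$
Let $(\alpha,\beta)$ be either of the pairs
$$(3p,\,90r),\qquad(2\eta,\,0).$$

**Lemma 7.** Fix $\mathbf s$, and suppose that $|F|\ge22r$ on $\mathbb C^+$.

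(a) At every point $x+iy$ where $w_j\le2/3$,
$$|\partial_{s_j}N|\le w_j(\alpha+\beta\,\partial_xN).$$

(b) If $\mu_j$ is supported in $[-r,r]$, then $w_j\le1/4$ on $\mathbb C^+$.

*Proof.* Drop the index $j$ from $s,\omega,u,w,q,\sigma$, and put $Z(t)=t/(\omega-t)$.

(a) The measure $\lambda_j^s$ gives mass at least $3/4$ to $[-r,r]$. By (10),
$$\frac34\,\frac{|F|^2}{(|\omega|+r)^2}\le3,$$
so $|\omega|\ge|F|/2-r\ge10r$.

Since $Z=t/\omega+tZ/\omega$ and $U_j$ has mean zero,
$$u=(1-p_j)\int\frac t\omega Z\,dU_j+p_j\int Z\,dV_j.$$
By Cauchy–Schwarz,
$$|u|^2\le\kappa q,\qquad\text{where }\ \kappa=p_j+\frac{\sigma^2}{|\omega|^2}\le\frac1{50}.$$
Together with (9) and $1-sw\ge1/3$, this gives
$$49|u|^2\le\tfrac{49}{50}q\le3w(1+|u|)^2\le2(1+|u|)^2.$$
It follows that $|u|\le1/3$, and then that $q\le6w\le4$. Consequently,
$$|A_j|\le\tfrac34|u|^2\le\tfrac92\kappa w. \tag{11}$$
Since $\kappa\le\eta$, Lemma 6 and (11) prove (a) for the second pair. They also prove it for the first pair when $\sigma^2/|\omega|^2\le p$, because then $\kappa\le2p$.

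In the remaining case, $\kappa\le2r^2/|\omega|^2$, so $|u|\le\sqrt{2q}\,r/|\omega|$. Also
$$|\operatorname{Im}u|\le\operatorname{Im}\omega\int\frac{|t|\,d\mu_j}{|\omega-t|^2}=\frac{\operatorname{Im}\omega}{|\omega|}\int|Z||1+Z|\,d\mu_j\le\frac{\operatorname{Im}\omega}{|\omega|}(\sqrt q+q)\le3\sqrt q\,\frac{\operatorname{Im}\omega}{|\omega|}.$$
The number $A(s,\operatorname{Re}u)$ is real. Integrating from $\operatorname{Re}u$ to $u$ therefore gives
$$|\operatorname{Im}A_j|\le\tfrac32|u|\,|\operatorname{Im}u|\le27\sqrt2\,wr\,\frac{\operatorname{Im}\omega}{|\omega|^2}.$$
By (7) and (8), $|\omega|\ge\frac23|F|$ and $\operatorname{Im}\omega\le\operatorname{Im}F$. So $\operatorname{Im}\omega/|\omega|^2\le\frac94|\operatorname{Im}G|$, and $|\operatorname{Im}A_j|\le90wr|\operatorname{Im}G|$. This proves (a).

(b) If $|\omega|\ge4r$, then $|Z|\le1/3$ on the support of $\mu_j$, so $|u|\le1/3$ and $q\le1/9$. At a point with $|\omega|=4r$, (7) would give $|F|\le6r$, contrary to the hypothesis. Since $\omega$ is unbounded and $\mathbb C^+$ is connected, $|\omega|>4r$ everywhere. Now (9) gives $w\le q/|1+su|^2\le1/4$. ∎

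By *truncating the $k$th summand* we mean replacing $V_k$ by $\delta_0$ in (1). This does not change $p_k$, $\sigma_k$, $\alpha$ or $\beta$.

**Lemma 8.** Truncating the $k$th summand changes each $M_{\mathbf s}$ by at most $p_k$ in Kolmogorov distance.

*Proof.* By (F4), it suffices to treat $\mu_k^s$. First let $s>0$ and let $V_k$ have compact support. Realize $\lambda_k^s$ and its truncated version by commuting operators $X,X'$ that agree off a projection of trace $sp_k$. Let $P$ be a projection of trace $s$, free from the pair.

The support of $P(X-X')P$ has trace at most $sp_k$, and so has normalized trace at most $p_k$ in the compressed algebra. The rank inequality says that the Kolmogorov distance between the laws of two self-adjoint operators is at most the trace of the support of their difference. Together with (F5), it proves the claim.

General $V_k$, and then $s=0$, follow by weak continuity, since $\Delta$ is weakly lower semicontinuous. ∎

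**Proposition 9.** Suppose that $|F|\ge22r$ on $\mathbb C^+$ for every $\mathbf s$, both for the given summands and after truncating any one of them. Then, for all $x$,
$$N_{M_{\mathbf0}}(x-3\beta)-4\alpha\le N_{M_{\mathbf1}}(x)\le N_{M_{\mathbf0}}(x+3\beta)+4\alpha .$$

*Proof.* Fix $x$ and $y>0$. Choose a continuous $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[2/3,1]$. For $0\le\tau\le2$ consider the system
$$h_j'(\tau)=-\chi\big(w_j(\mathbf s(\tau),\,x+\beta\tau+iy)\big),\qquad h_j(0)=1,$$
where $s_j(\tau)$ is the point of $[0,1]$ nearest to $h_j(\tau)$. The right side is bounded and continuous, so Peano's theorem gives a solution on $[0,2]$.

The path $\mathbf s$ is Lipschitz, and $|s_j'|\le\chi(w_j)$ almost everywhere. By Lemma 7(a) and (8), almost everywhere,
$$\frac d{d\tau}N(\mathbf s(\tau),x+\beta\tau)\ge\beta\,\partial_xN-\sum_jw_j(\alpha+\beta\,\partial_xN)\ge-\alpha. \tag{12}$$
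Hence $N(\mathbf1,x)\le N(\mathbf s(2),x+2\beta)+2\alpha$.

Let $E_j\subset[0,2]$ be the set of times at which $w_j>1/2$. These sets are disjoint by (8), and $h_j(2)\le|E_j|-1$. So there is an index $k$ with $s_j(2)=0$ for all $j\ne k$.

Truncate the $k$th summand. By Lemma 8, this changes $N$ by at most $p_k$. By Lemma 7(b), the weight $w_k$ is now always at most $1/4$. In one more unit of time, move $s_k$ linearly to $0$ while increasing the spatial variable at speed $\beta$. Inequality (12) remains valid along this path. Finally undo the truncation, at a further cost of $p_k$. Since $2p_k\le\alpha$, we obtain
$$N(\mathbf1,x)\le N(\mathbf0,x+3\beta)+4\alpha.$$

Running the same construction with $x-\beta\tau$ makes the derivative in (12) at most $\alpha$. This gives $N(\mathbf1,x)\ge N(\mathbf0,x-3\beta)-4\alpha$.

Letting $y\downarrow0$ proves the proposition for all but countably many $x$. Right continuity gives it for all $x$. ∎

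## 6. Proofs of Theorems 3 and 4

### Proof of Theorem 3

(a) The claim is trivial for $p>1/100$. It suffices to treat $r>0$, since the case $r=0$ follows by letting $r\downarrow0$ at continuity points and using right continuity.

Take $v=(22r)^2$. By (8), $|F|>22r$ whatever the summands are. Proposition 9, with the first pair, compares $M_{\mathbf1}=\nu\boxplus S_v$ and $M_{\mathbf0}=\rho\boxplus S_v$ with shift $270r$ and error $12p$. By (F4), removing $S_v$ from both laws adds at most $2\cdot44r$ to the shift. This proves (a).

(b) If $d_L(\mu_j,\delta_{b_j})\le\varepsilon$, then $\mu_j\{|t-b_j|>\varepsilon\}\le2\varepsilon$. Translate $\mu_j$ so that its conditional law on $[b_j-\varepsilon,b_j+\varepsilon]$ has mean zero. Then (1) holds with $r=p=2\varepsilon$, and (a) gives $d_L(\nu,\mathcal I)\le720\varepsilon$.

For the lower bound, take $\mu_1=\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$ and $\mu_j=\delta_0$ for $j>1$. Suppose that $\rho\in\mathcal I$ and $d_L(\nu,\rho)<\delta\le1/8$. Each interval $[\pm\varepsilon-\delta,\pm\varepsilon+\delta]$ has $\rho$-mass at least $1/4$, so
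$$|G_\rho(\pm\varepsilon+i\delta)|\ge\frac1{8\delta}.$$
One of these two points is at distance at least $\varepsilon$ from the centre of $\rho$. Lemma 5 gives $\varepsilon/(8\delta)\le2$, that is, $\delta\ge\varepsilon/16$. ∎

### Proof of Theorem 4

Put $r=R/22$ and $v=0$. Translate each $\mu_j$ so that the minimum defining $D_j(r)$ is attained at $a=0$. With $I=[-r,r]$, we have for every $a$
$$D_j(r)\le\mu_j(I^c)+r^{-2}\int_I(t-a)^2\,d\mu_j,$$
with equality at $a=0$. Hence $\int_It\,d\mu_j=0$. Splitting $\mu_j$ over $I$ and $I^c$ gives (1), with
$$p=\max_jp_j\le\eta=\max_jD_j(r)\le484\max_jD_j(R).$$
We will show that $\Delta(M_{\mathbf1},M_{\mathbf0})\le100\eta$, which gives the first claim with $C=48400$. We may assume $\eta\le1/100$.

To check the hypothesis of Proposition 9, suppose that $|F(z)|\le R$ for some $z$ and $\mathbf s$, possibly after one summand has been truncated. Consider an untruncated index $j$ with $w_j\le1/2$, and put $h=\omega_j-F$. For real $t$,
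$$\Big|\frac F{\omega_j-t}-1\Big|=\frac{|t-h|}{|F-(t-h)|}\ge\frac12\min\Big\{1,\frac{|t-\operatorname{Re}h|}R\Big\}.$$
If $s_j>0$, square this and integrate against $\lambda_j^{s_j}\ge s_j\mu_j$. By (10),
$$\frac{s_j}4D_j(R)\le\frac{s_jw_j}{1-s_jw_j}\le2s_jw_j.$$
If $s_j=0$, then $h=0$ and $w_j=q_j$, and integrating against $\mu_j$ gives $D_j(R)\le4w_j$. In both cases $D_j(R)\le8w_j$.

By (8), at most one index has $w_j>1/2$, so at most two indices were excluded. Since $D_j\le1$,
$$\sum_jD_j(R)\le2+8\sum_jw_j<10,$$
a contradiction. Thus Proposition 9 applies, and the second pair gives $\Delta(M_{\mathbf1},M_{\mathbf0})\le8\eta$. Undoing the translations proves the first claim.

Now let all $\mu_j$ equal $\mu$. We may assume $n>10$. The function $D=D_j$ tends to $0$ at infinity. It is continuous, because $D(R')\le D(R)\le(R'/R)^2D(R')$ for $R\le R'$. If $D(R)=10/n$ for some $R$, apply the first claim.

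Otherwise $D(R)<10/n$ for every $R>0$. Then there are arbitrarily short intervals of $\mu$-mass at least $1-10/n$, so $\mu$ has an atom of at least that mass. Translate this atom to $0$ and apply Theorem 3(a) with $r=0$ and $p=10/n$. ∎
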